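\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Low Frequency Power Laws in Shallow Water Soliton Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa \textit{et al.} measured $\omega^{-1}$ spectra in shallow water ocean waves and attributed them to a \textit{dense soliton gas}, modeled by finite gap solutions of the Korteweg-de Vries (KdV) equation with \textit{random phases}. We determine when such a field can have this spectrum. We first derive an \textit{exact formula} for its covariance, valid for any number of gaps and any nonlinearity. The formula yields an \textit{infrared bound}: if $\sigma^2$ is the total variance, the variance at wavenumbers below $k$ is at most $C\sigma^{3/2}k$, with $C$ an absolute constant. A refinement shows that a spectrum falling like $\omega^{-\gamma}$, $\gamma>0$, must have a \textit{bounded Ursell number} at its lower end. For $\gamma=1$ this threshold is sharp up to a constant factor, however many octaves the law spans. A long $\omega^{-1}$ range therefore cannot be produced by densely packed solitons with random phases. For a pure soliton gas we also prove, with explicit constants, that interactions cannot raise the low frequency level above the \textit{shot noise} of independent solitons.
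\end{abstract}
\maketitle

Since the work of Zakharov and Filonenko \cite{ZF}, power laws in ocean wave spectra have been explained by the cascades of \textit{weak wave turbulence}. Long waves in shallow water lie outside that theory. Their elevation $\eta$ obeys the integrable KdV equation
\begin{equation}\label{kdv}
\eta_t+c_0\eta_x+\frac{3c_0}{2h}\eta\eta_x+\frac{c_0h^2}{6}\eta_{xxx}=0,\qquad c_0=\sqrt{gh},
\end{equation}
where $h$ is the depth. Random soliton solutions of (\ref{kdv}) make up \textit{soliton turbulence}. Zakharov \cite{Z71} treated the rarefied gas, and El and Kamchatnov \cite{El03} the dense gas. The statistical model for the dense gas is \textit{finite gap theory} (FGT) with uniformly distributed phases \cite{Os93,El03}.

Costa \textit{et al.} \cite{Costa} reported soliton turbulence in Currituck Sound. They found a low frequency spectrum $\omega^{-\gamma}$ with $\gamma=1.043\pm0.074$, together with densely packed solitons and random FGT phases. El \cite{El16} suggested that interactions at high density create the power law, and proposed the spectrum of a dense gas as an open problem. Laboratory soliton gases, on the other hand, have spectra that are flat at low frequency \cite{Lab}. The closest theoretical result we know is that of Bonnemain, Doyon and El \cite{BDE}, who conjectured, and tested numerically, a formula for the spectral density at the single wavenumber $k=0$. We know of no rigorous estimate that decides which power laws the model allows.

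In this paper we supply such an estimate. Put $u=3\eta/2h^3$, so that (\ref{kdv}) is integrated by the operator $H=-\partial_x^2+V$ with $V=-u$. We work in space. Gauge records are analyzed with the time-like form of KdV \cite{Os10}, so the results apply to them with $k=\omega/c_0$. A \textit{random phase field} will mean a finite gap solution with uniform phases, or any limit of such ensembles whose covariance functions converge locally uniformly. This includes all thermodynamic limits with gaps in a fixed interval, since the fields and their derivatives are then uniformly bounded \cite{Mar}.

Let $\av{\cdot}$ denote the ensemble average and $S(dk)$ the power spectrum of $u-\av u$, of total mass $\sigma^2$. Define
\begin{equation}\label{defs}
D(x)=\operatorname{Var}\int_0^xu=\int\frac{4\sin^2(kx/2)}{k^2}\,S(dk),\qquad
W(k)=S\{k\le|\xi|<2k\},\qquad U(k)=\frac{\sqrt{W(k)}}{k^2}.
\end{equation}
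The covariance of $u$ is $D''/2$, so $D$ determines $S$. The quantity $W(k)$ is the variance in one octave, and $U(k)$ is the \textit{Ursell number} of that octave. An $\omega^{-1}$ law means that $W$ is constant.

Let $N(E)$ be the integrated density of states of $H$, and $\Gamma(E)$ its Lyapunov exponent. Both depend only on the band edges. Let $H_+$ be $H$ on $(0,\infty)$ with a Dirichlet condition at $0$. It has at most one eigenvalue $\mu_j$ in the $j$th gap, with normalized eigenfunction $\psi_j$. We write $\sum_+$ for a sum over these eigenvalues.

\medskip
\noindent\textbf{Theorem 1} (exact formula). \textit{For every finite gap solution with uniform phases,}
\begin{equation}\label{exact}
D(x)=8\av{\sum\nolimits_+\Gamma(\mu_j)\,a_j(x)},\qquad a_j(x)=\frac{\psi_j(x)^2}{\int_x^\infty\psi_j^2}.
\end{equation}

\noindent\textbf{Theorem 2} (infrared bound). \textit{Let $0<\epsilon\le1$ and $k_*>0$. Suppose that a random phase field satisfies}
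\begin{equation}\label{hyp}
D(x)\le k_*^{3+\epsilon}x^{1+\epsilon}\qquad(0<x\le1/k_*).
\end{equation}
\textit{Then, with $C$ depending only on $\epsilon$,}
\begin{equation}\label{ir}
D(L)\le Ck_*^3L,\qquad S[-k,k]\le Ck_*^3k\qquad\text{for all }L,k>0.
\end{equation}
\textit{Since $D(x)\le\sigma^2x^2$, one may always take $\epsilon=1$ and $k_*=\sigma^{1/2}$.}

\medskip
\noindent\textbf{Theorem 3} (threshold for power laws). \textit{(a) Let $\gamma>0$ and $b\ge1$. Suppose that a random phase field satisfies}
\begin{equation}\label{law}
W(2^jk_0)\le b\,2^{j(1-\gamma)}W(k_0)\qquad(j=0,1,2,\dots).
\end{equation}
\textit{Then $U(k_0)\le C$ and $S[-k,k]\le Ck_0^3k$ for all $k$, with $C$ depending only on $\gamma$ and $b$.}

\textit{(b) There is an absolute constant $U_0>0$ such that, for every $n$, $k_0$ and $0<U\le U_0$, some $n$-gap ensemble has an $\omega^{-1}$ law over $n$ octaves starting at Ursell number about $U$. Precisely, $W(2^jk_0)/U^2k_0^4$ lies in $[\frac12,2]$ for $0\le j<n$ and in $[0,1]$ for $j\ge n$.}

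\medskip
\noindent\textbf{Theorem 4} (pure soliton gas). \textit{For a finite gap ensemble whose spectrum contains $[0,\infty)$ and is contained in $[-\kappa^2,\infty)$,}
\begin{equation}\label{shot}
D(L)\le16L\int_{E<0}|E|\,dN(E)+27\kappa^2\qquad\text{for all }L>0.
\end{equation}

\medskip
A soliton with eigenvalue $-\nu^2$ has mass $4\nu$, so the first term of (\ref{shot}) is the shot noise of independent solitons. In our notation the conjecture of \cite{BDE} says that $D(L)/L\to16\int\Gamma^2dN$ in a gas. This is consistent with (\ref{shot}), because $\Gamma(-\nu^2)\le\nu$. We neither use nor prove that conjecture.

To obtain these results we (1) move one Dirichlet eigenvalue from one half line to the other, which gives (\ref{exact}); (2) bound the positive terms of (\ref{exact}) uniformly in the band edges; (3) compare that bound with a power law and construct fields that attain the threshold; and (4) evaluate the constants for a pure soliton gas.

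We use the following standard facts of FGT \cite{FGT,FFM,JM}. The spectrum is $[E_0,\infty)$ with $n$ gaps $(E_{2j-1},E_{2j})$ removed. Put $P(z)=\prod_{i=0}^{2n}(z-E_i)$. At each base point $x$, the $j$th closed gap contains one Dirichlet point $\mu_j(x)$. Its sign $s_j(x)$ is $+1$ if it is an eigenvalue on $(x,\infty)$ and $-1$ if it is an eigenvalue on $(-\infty,x)$. The sign is immaterial at a gap edge, and the base point is $0$ unless shown. The trace formula and the Dubrovin equations read
\begin{equation}\label{dub}
V=E_0+\sum_j(E_{2j-1}+E_{2j}-2\mu_j),\qquad
\mu_j'=\frac{2s_j\sqrt{|P(\mu_j)|}}{\prod_{l\ne j}|\mu_j-\mu_l|}.
\end{equation}
If $f_\pm$ solves $Hf=zf$ and is square integrable at $\pm\infty$, the Weyl functions are
\begin{equation}\label{weyl}
m_\pm(z)=\pm\frac{f_\pm'}{f_\pm}=\frac{i\sqrt{P(z)}}{\prod_j(z-\mu_j)}\pm\frac12\sum_j\frac{\mu_j'}{\mu_j-z}.
\end{equation}
They determine $V$. The measure $\rho$ representing $m_+$ is the spectral measure of $H_+$, and it has an atom $\psi_j'(0)^2=\mu_j'$ at $\mu_j$ when $s_j=+1$.

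For uniform phases the $\mu_j$ have joint density proportional to $\prod_{i<j}|\mu_i-\mu_j|\prod_j|P(\mu_j)|^{-1/2}$, and the $s_j$ are \textit{independent fair signs}, independent of the $\mu_j$ \cite{FFM}. This law is invariant under translations and under reflection, which reverses all the signs.

The quasimomentum $\Theta$ satisfies $\Theta'=\prod_l(z-c_l)/2\sqrt P$, with one point $c_l$ in each gap. It maps the upper half plane into the first quadrant and has continuous boundary values $\pi N+i\Gamma$. The exponent $\Gamma$ vanishes on the bands, and $\im\Theta(E+iy)$ increases with $y$. Moreover $\av{m_+}=i\Theta$ \cite{JM} and $\Theta^2=z-\av V+O(1/z)$. The Herglotz representations of $i\Theta$ and $\Theta^2$ therefore give
\begin{equation}\label{herg}
\av{\rho(dE)}=N(E)\,dE,\qquad
\Theta(z)^2=z-\av V+\int\frac{M(dt)}{t-z},\qquad M(dE)=2N\Gamma\,dE.
\end{equation}

In the \textit{first step} (1) we prove Theorem 1. Put $Y(x)=\sum_js_j(x)\Gamma(\mu_j(x))$. In the periodic case its summands are the coordinates of Marchenko and Ostrovskii \cite{MO}. In the $j$th gap $\Gamma'(E)=(c_j-E)\prod_{l\ne j}|E-c_l|/2\sqrt{|P(E)|}$. Hence (\ref{dub}) and the residue theorem give
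\[
Y'=-\sum_j\frac{\prod_l(\mu_j-c_l)}{\prod_{l\neq j}(\mu_j-\mu_l)}=\sum_j(c_j-\mu_j).
\]
By the trace formula $V-2Y'$ is a fixed constant, and by stationarity this constant is $\av V$. Thus
\[
q:=\int_0^x(V-\av V)=2Y(x)-2Y(0).
\]
The reflection $V(\cdot)\mapsto V(x-\cdot)$ preserves the ensemble, fixes $q$, and sends $Y(0)$ to $-Y(x)$. Therefore $D(x)=\av{q^2}=-4\av{qY(0)}$. Let $q^{(j)}$ be the value of $q$ when $s_j$ alone is reversed. Averaging over the fair sign $s_j$ gives
\begin{equation}\label{flip}
D(x)=4\av{\sum\nolimits_+\Gamma(\mu_j)\,(q^{(j)}-q)}.
\end{equation}

Reversing one sign is the \textit{double commutation} of Gesztesy, Simon and Teschl \cite{GST}, as we now verify. Let $s_j=+1$ and $\Phi(x)=\int_x^\infty\psi_j^2$. If $Hf=zf$, direct differentiation shows that
\[
\tilde f=f-\frac{\psi_j\,(\psi_jf'-\psi_j'f)}{(z-\mu_j)\Phi}
\]
solves the same equation with potential $\tilde V=V-2(\log\Phi)''=V+2a_j'$. Since $V$ is bounded, so is $(\psi_j^2+\psi_j'^2)/\Phi$. Hence $\tilde f_\pm$ is square integrable at $\pm\infty$. At $x=0$ we find $\tilde f'/\tilde f=f'/f+\psi_j'(0)^2/(z-\mu_j)$, which is exactly the change in (\ref{weyl}) caused by reversing $s_j$. So $\tilde V$ is the potential with $s_j$ reversed. Since $a_j(0)=0$, we get $q^{(j)}-q=2a_j(x)$, and (\ref{flip}) becomes (\ref{exact}). $\square$

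\medskip
Three further relations will be needed. The first follows at once from the definition of $a_j$:
\begin{equation}\label{split}
a_j(x)=\psi_j(x)^2+a_j(x)\int_0^x\psi_j^2.
\end{equation}
Next, for $E$ in a gap let $a(x,E)=f_+(x)^2/\int_x^\infty f_+^2$, so that $a_j(x)=a(x,\mu_j)$. At fixed $E$ this is a bounded stationary process equal to $-\partial_x\log\int_x^\infty f_+^2$. Since $f_+$ decays at the rate $\Gamma$,
\begin{equation}\label{mean}
\av{a(x,E)}=2\Gamma(E).
\end{equation}
Finally, let $\chi$ be a Lipschitz function in $H^1(0,\infty)$, let $\beta$ be real, and let $J$ be any random set of eigenvalues of $H_+$. With $t_\pm=\max(\pm t,0)$,
\begin{equation}\label{ims}
\av{\sum_{\mu_j\in J}\Big[(-\mu_j-\beta)\|\chi\psi_j\|^2-\|\chi'\psi_j\|^2\Big]}\le\|\chi\|^2\int(E+\beta)_-\,dN(E).
\end{equation}
To see this, extend $\phi_j=\chi\psi_j$ by zero to the whole line. Integration by parts shows that the bracket equals $-(\phi_j,(H+\beta)\phi_j)$, which is at most $(\phi_j,(H+\beta)_-\phi_j)$. By Bessel's inequality the sum is at most $\operatorname{Tr}\chi(H+\beta)_-\chi$. The average of this trace is the right side of (\ref{ims}).

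In the \textit{second step} (2) we prove Theorem 2. It suffices to treat finite gap ensembles. Indeed, if the covariances converge locally uniformly, then $D$ converges with error $o(1)x^2$ on bounded intervals, so the approximants eventually satisfy (\ref{hyp}) with $2k_*$. By rescaling and adding a constant to $V$ we take $k_*=1$ and $\av V=0$. In this step $C$ depends only on $\epsilon$. Stationarity makes $\sqrt D$ subadditive, so $D(x)\le4x^2$ for $x\ge1$.

Put $q_x(t)=\int_x^{x+t}V$. Let $c$ be a small absolute constant, and define the \textit{local wavenumber} $Q(x)$ as the least $\lambda\ge1$ for which
\[
\lambda^{-1}\int_0^{1/\lambda}q_x(t)^2\,dt\le c.
\]
The left side decreases in $\lambda$. The process $Q$ is stationary, and Markov's inequality with (\ref{hyp}) gives $\operatorname{Prob}(Q>\lambda)\le C\lambda^{-3-\epsilon}$. Hence
\begin{equation}\label{Q}
\av{Q^3}\le C,\qquad\av{Q^3\,1_{Q>\lambda}}\le C\lambda^{-\epsilon}\quad(\lambda\ge1).
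\end{equation}

\noindent\textbf{Lemma.} \textit{Let $\lambda\ge Q(x)$, $E\ge-\lambda^2$ and $p=\max(\lambda,\sqrt{E_+})$. If $(H-E)f=r$ on $I=[x,x+1/\lambda]$, then}
\begin{equation}\label{loc}
f(x)^2+p^{-2}f'(x)^2\le C\lambda\|f\|_{L^2(I)}^2+C\lambda^{-1}p^{-2}\|r\|_{L^2(I)}^2.
\end{equation}
\textit{If also $r=0$, $f(x)=0$ and $E\le\lambda^2$, then $|f(x+1/\lambda)|\ge|f'(x)|/2\lambda$.}

\medskip
\noindent\textit{Proof.} The vector $w(t)=(f,(f'-q_xf)/p)$, with $f$ evaluated at $x+t$, satisfies
\[
w'=(A+B)w-\binom{0}{r/p},\qquad
A=\begin{pmatrix}0&p\\-E/p&0\end{pmatrix},\qquad
B=\begin{pmatrix}q_x&0\\-q_x^2/p&-q_x\end{pmatrix}.
\]
Either $e^{tA}$ is a rotation or $\|A\|\le\lambda$. Also $\int_0^{1/\lambda}\|B\|\le\sqrt c+c$. For $0\le t\le1/\lambda$, Gronwall's inequality gives
\begin{equation}\label{gron}
|w(t)-e^{tA}w(0)|\le C\sqrt c\,|w(0)|+Cp^{-1}\lambda^{-1/2}\|r\|_{L^2(I)},
\end{equation}
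with $C$ absolute. The first component of $e^{tA}w(0)$ has mean square at least $c_1|w(0)|^2$ on $[0,1/\lambda]$, with $c_1>0$ absolute. For $p=\lambda$ this follows by compactness in $E/\lambda^2\in[-1,1]$. For $p>\lambda$ it holds because the rotation angle exceeds $1$. Choosing $c$ small gives (\ref{loc}). In the last case of the lemma, the free solution at $t=1/\lambda$ has modulus at least $|f'(x)|\sin(1)/\lambda$, and (\ref{gron}) completes the proof. $\square$

\medskip
Write $\nu=\sqrt{E_-}$ and $\nu_j=\sqrt{(\mu_j)_-}$. Apply the lemma to $f_+$ with $\lambda=Q(x)+\nu$, and then use (\ref{mean}) and (\ref{Q}). For $E$ in any gap this gives
\begin{equation}\label{aG}
a(x,E)\le C(Q(x)+\nu),\qquad\Gamma(E)\le C(1+\nu).
\end{equation}
Next let $f$ be a unit vector in the spectral subspace of $H_+$ for an interval $K$. Then $\|(H-E)f\|\le\max_{t\in K}|t-E|$. The supremum of $f(x)^2$ over such $f$ is at least $\sum_{\mu_j\in K}\psi_j(x)^2$, and the supremum of $f'(0)^2$ is $\rho(K)$. Apply (\ref{loc}) with $E=0$ at scale $\max(\lambda,Q(x))$, and again with $E=m^2$ at scale $Q(x)$. For $x\ge0$, $\lambda\ge1$ and integers $m\ge1$ we obtain
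\begin{equation}\label{dos}
\sum_{|\mu_j|\le\lambda^2}\psi_j(x)^2\le C(\lambda+Q(x)),\qquad
\rho[-\lambda^2,\lambda^2]\le C(\lambda+Q(0))^3,\qquad
\sum_{m^2\le\mu_j\le(m+1)^2}\psi_j(x)^2\le CQ(x).
\end{equation}
Here and below, sums over $\mu_j$ run over the eigenvalues of $H_+$.

We now control the \textit{high energies}, first using (\ref{exact}) as a lower bound. By (\ref{herg}), for $\lambda\ge1$,
\[
M[-\lambda^2,\lambda^2]=2\av{\sum_{|\mu_j|\le\lambda^2}\Gamma(\mu_j)\psi_j'(0)^2}.
\]
On the event $Q(0)\le\lambda$, the lemma gives $\psi_j'(0)^2\le4\lambda^2\psi_j(1/\lambda)^2\le4\lambda^2a_j(1/\lambda)$. By (\ref{exact}) this event contributes at most $\lambda^2D(1/\lambda)\le\lambda^{1-\epsilon}$. On the complementary event the sum is at most $C\lambda Q(0)^3$, by (\ref{aG}) and (\ref{dos}). With (\ref{Q}) we conclude that
\begin{equation}\label{M}
M[-\lambda^2,\lambda^2]\le C\lambda^{1-\epsilon}.
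\end{equation}

Let $\Gamma_m$ be the maximum of $\Gamma$ on $[m^2,(m+1)^2]$. Put $K_m=[(m-1)^2,(m+2)^2]$ and $M_m=M(K_m)$. If $M_m=0$ then $\Gamma_m=0$. Otherwise take $E\in[m^2,(m+1)^2]$ and $z=E+iy$, where $y=\sqrt{M_m}\le C\sqrt m$. The interval $K_m$ contributes at most $y$ to $\int M(dt)/|t-z|$ and at most $1$ to $\int M(dt)/|t-z|^2$. Outside $K_m$ we have $|t-E|\ge m$, and $|t-E|\ge|t|/2$ once $|t|>9m^2$. By (\ref{M}), the rest of the line therefore contributes at most $C$ to either integral. Thus (\ref{herg}) gives $\im\Theta(z)^2\le Cy$, and $\re\Theta(z)\ge m/2$ when $m$ exceeds a constant. For such $m$,
\[
\Gamma(E)\le\im\Theta(z)=\frac{\im\Theta(z)^2}{2\re\Theta(z)}\le\frac{C\sqrt{M_m}}m.
\]
By Cauchy--Schwarz and (\ref{M}), $\sum_{\lambda\le m<2\lambda}\sqrt{M_m}/m\le C\lambda^{-\epsilon/2}$. Summing over dyadic $\lambda$, and using (\ref{aG}) for small $m$, we obtain
\begin{equation}\label{high}
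\sum_{m\ge1}\Gamma_m\le C.
\end{equation}

For the \textit{large solitons} we use the Birman--Schwinger principle, with the Hilbert--Schmidt norm that Killip, Vi\c san and Zhang \cite{KVZ} applied to KdV. The number of eigenvalues of $-\partial_x^2+V1_{[0,L]}$ below $-t^2$ is at most
\[
\frac1{4t^2}\int_0^L\!\!\int_0^LV(x)V(y)e^{-2t|x-y|}\,dx\,dy.
\]
Average, divide by $L$, let $L\to\infty$, and integrate by parts twice. For every finite gap ensemble with $\av V=0$ this gives
\begin{equation}\label{bs}
N(-t^2)\le\int_0^\infty e^{-2tx}D(x)\,dx.
\end{equation}
Under (\ref{hyp}) the right side is at most $Ct^{-2-\epsilon}$ for $t\ge1$. Hence $\int(E+1)_-\,dN=\int_1^\infty2tN(-t^2)\,dt\le C$. Let $L\ge1$, and apply (\ref{ims}) with $\beta=1$ and $\chi(x)=\min(1,e^{L+1-x})$. Since $|\chi'|\le\chi$, and $\nu_j^2-2\ge\nu_j^2/2$ when $\nu_j>2$,
\begin{equation}\label{deep}
\av{\sum_{\nu_j>2}\nu_j^2\int_0^{L+1}\psi_j^2}\le CL.
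\end{equation}

We can now estimate (\ref{exact}) for $x\in[L,L+1]$. Insert (\ref{split}), divide the eigenvalues into three groups, and use (\ref{aG}), (\ref{dos}) and (\ref{high}):
\begin{align*}
\sum_{\mu_j\ge-4}\Gamma(\mu_j)a_j(x)&\le CQ(x)\Big(1+\int_0^xQ(y)\,dy\Big),\\
\sum_{2<\nu_j\le Q(x)}\Gamma(\mu_j)a_j(x)&\le CQ(x)^2\Big(1+\int_0^x\big(Q(x)+Q(y)\big)\,dy\Big),\\
\sum_{\nu_j>\max(2,Q(x))}\Gamma(\mu_j)a_j(x)&\le C\sum_{\nu_j>2}\Big(\nu_j\psi_j(x)^2+\nu_j^2\int_0^x\psi_j^2\Big).
\end{align*}
The first two lines have average at most $CL$, by H\"older's inequality and (\ref{Q}). The third line, integrated over $x\in[L,L+1]$, has average at most $CL$ by (\ref{deep}). So $D(x)\le CL$ for some $x\in[L,L+1]$, and subadditivity gives $\sqrt{D(L)}\le\sqrt{D(x)}+1\le C\sqrt L$. For $L\le1$ the bound on $D$ is contained in (\ref{hyp}). Finally, (\ref{defs}) implies $S[-k,k]\le k^2D(\pi/k)/4$, which completes (\ref{ir}). $\square$

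\medskip
In the \textit{third step} (3) we prove Theorem 3. For part (a), rescale to $k_0=1$ and put $\epsilon=\min(\gamma,1)/2$. Constants now depend on $\gamma$ and $b$. Call $k_*$ admissible if (\ref{hyp}) holds. Every $k_*\ge\sigma^{1/2}$ is admissible, so there is a least admissible number $K$ among $2,4,8,\dots$. Theorem 2 gives $S[-2,2]\le CK^3$, and in particular $W(1)\le CK^3$. For $x\le1$, equations (\ref{defs}) and (\ref{law}) then give
\begin{equation}\label{boot}
D(x)\le CK^3\Big(x^2+\sum_{j\ge0}2^{j(1-\gamma)}\min(x^2,4^{1-j})\Big)\le CK^3x^{1+\epsilon}.
\end{equation}
Here we used $\min(x^2,4^{1-j})\le x^{1+\epsilon}2^{(1-j)(1-\epsilon)}$ and $\epsilon<\gamma$. If $K>2$, then $K/2$ is not admissible, and (\ref{boot}) forces $(K/2)^{3+\epsilon}<CK^3$. So $K\le C$ in either case, and part (a) follows from (\ref{ir}).

For part (b), rescale to $k_0=3/2$. Take $E_0=0$ and the gaps $(4^j-\delta,4^j+\delta)$ for $0\le j<n$, with $\delta$ small. Write $\mu_j=4^j-\delta\cos\theta_j$, where $s_j$ is the sign of $\sin\theta_j$. Then (\ref{dub}) becomes $V=2\delta\sum_j\cos\theta_j$ and
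\[
\theta_j'=2\sqrt{\mu_j}\prod_{l\ne j}\frac{\sqrt{(\mu_j-4^l)^2-\delta^2}}{|\mu_j-\mu_l|}=2^{j+1}+O\big(\delta(j+1)2^{-j}\big),
\]
because the $l$th factor is $1+O(\delta4^{-\max(j,l)})$. The errors are summable in $j$. So, uniformly in $n$ and in the phases,
\[
V(x)=2\delta\sum_{j<n}\cos\big(2^{j+1}x+\theta_j(0)\big)+O(\delta^2|x|).
\]
Let $\varphi$ be a Schwartz function whose transform $\hat\varphi(k)=\int\varphi\,e^{ikx}dx$ is supported in $(1,4)$, with $0\le\hat\varphi\le1$ and $\hat\varphi(2)=1$. Put $X_j=\int2^j\varphi(2^jx)V(x)\,dx$ for $j\ge0$. Then
\[
|X_j|=\delta\,1_{j<n}+O(\delta^22^{-j}),\qquad\av{|X_j|^2}=\int\hat\varphi(2^{-j}k)^2\,S(dk).
\]
Choose one such $\hat\varphi$ supported in $(3/2,3)$, and another equal to $1$ on $[3/2,3]$. They bound $W(2^jk_0)/2$ from below and from above. Hence $W(2^jk_0)=2\delta^2(1+O(\delta))$ for $j<n$, and $W(2^jk_0)=O(\delta^44^{-j})$ for $j\ge n$. Setting $2\delta^2=U^2k_0^4$ proves part (b). $\square$

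\medskip
The same estimates show that the solitons in an $\omega^{-1}$ range are \textit{rarefied}. Let a finite gap ensemble satisfy (\ref{law}) with $\gamma=1$, and measure $u$ from its mean level. The first inequality in (\ref{boot}), together with (\ref{ir}) at large $x$, gives $D(x)\le Ck_0^4x^2\log(2+1/k_0x)$. Then (\ref{bs}) yields
\begin{equation}\label{pack}
\frac{N(-t^2)}t\le C\Big(\frac{k_0}t\Big)^4\log\frac{2t}{k_0}\qquad(t\ge k_0).
\end{equation}
The numerator counts solitons with $\nu\ge t$ per unit length, and their width is of order $1/t$ or less. So the left side measures their \textit{packing fraction}, which falls rapidly as $t$ moves up through the power law range.

In the \textit{fourth step} (4) we prove Theorem 4. Energies are now measured as in its statement, so $E_{2n}\le0$. For $t>0$ we have $(t-E_{2j-2})(t-E_{2j-1})\ge(t-\mu_j)^2$. By (\ref{weyl}), the density of $\rho$ on $t>0$ is therefore at least $\sqrt t/\pi$, at every base point. The standard identity $1/a(x,E)=\partial_Em_+$ gives
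\[
\frac1{a(x,-\nu^2)}\ge\frac1\pi\int_0^\infty\frac{\sqrt t\,dt}{(t+\nu^2)^2}=\frac1{2\nu}.
\]
Hence $a_j\le2\nu_j$, and $\Gamma(\mu_j)\le\nu_j$ by (\ref{mean}).

The trace formula gives $V\ge-2\kappa^2$, so $N(0)\le\sqrt2\kappa/\pi$. It also shows that a unit vector $f$ in the span of the $\psi_j$ has $\|f'\|^2\le2\kappa^2$. Then $f(x)^2\le\|f\|\|f'\|\le\sqrt2\kappa$, that is, $\sum_+\psi_j(x)^2\le\sqrt2\kappa$. Equations (\ref{exact}) and (\ref{split}) now give
\[
D(L)\le8\sqrt2\kappa^2+16\av{\sum\nolimits_+\nu_j^2\int_0^L\psi_j^2}.
\]
Apply (\ref{ims}) with $\beta=0$, taking $\chi$ equal to $1$ on $[0,L]$ and falling linearly to $0$ at $L+3/\kappa$. The last average is then at most
\[
\Big(L+\frac1\kappa\Big)\int E_-\,dN+\frac{\sqrt2}3\kappa^2.
\]
Since $\int E_-\,dN\le\sqrt2\kappa^3/\pi$ and $8\sqrt2+16\sqrt2(1/\pi+1/3)<27$, this proves (\ref{shot}). $\square$

\medskip
In physical units $U=3g\eta_{\rm oct}/2h^2\omega^2$, where $\eta_{\rm oct}$ is the rms elevation in the octave at frequency $\omega$. By Theorem 3, an $\omega^{-1}$ law in a random phase KdV field must end at a frequency
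\begin{equation}\label{cut}
\omega_0\ge\text{const}\cdot\frac{\sqrt{g\,\eta_{\rm oct}}}h,
\end{equation}
and this is optimal apart from the constant. As an illustration, at the Currituck depth $h=2.63$ m and with $\eta_{\rm oct}=1$ cm, $U=1$ occurs at $0.023$ Hz. We have not optimized the constant in (\ref{cut}) or reanalyzed the records. Our results therefore do not question the slope measured in \cite{Costa} over its finite band.

They do restrict the interpretation of that slope, for the following reasons: (1) No random phase field, at any soliton density, has a power law that diverges as $\omega\to0$. (2) Where an $\omega^{-1}$ range exists, its Ursell number is bounded at the lower end and falls by about a factor of four per octave, and its solitons are rarefied in the sense of (\ref{pack}). (3) In a pure soliton gas, interactions cannot raise the low frequency level above that of independent solitons. (4) A wave field with a strongly nonlinear $\omega^{-1}$ range must therefore have correlated FGT phases, or be governed by physics beyond the KdV equation.

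\end{document}
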